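\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\SSS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\large\bf EXACT COMPACT TIME FOR INTERACTING BOSONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interacting bosonic fields are described as ensembles of classical configurations with compact time. For every scalar Wightman field with a mass gap, in any space-time dimension $d\ge2$, we construct a deterministic and Poincar\'e covariant classical system in which each configuration is exactly periodic in time, with a period of its own. Quantum states are wave functions on this system. The matrix elements of the quantum field are absolutely convergent averages of a covariant classical field, and every other observable is a classical average as well. No box and no perturbative expansion are used. The vacuum is carried by space-time tori of Compton size. For the free field all configurations can be taken periodic in space too, with classical fields that solve the Klein-Gordon equation and have finite moments.
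\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Time is measured by counting the returns of a system to its initial state. De Broglie attached such a clock to every particle, with a period $h/E$ fixed by its energy \cite{deBroglie}. This period depends on the frame and on the state of motion. If it is taken literally, time is compact, but with a radius that is a dynamical variable.

Dolce \cite{Dolce} proposed to impose the de Broglie period as a boundary condition on a classical free field. The resulting harmonics $E_n=n\hbar\omega$ coincide with the normal ordered levels of a quantized mode, and he gave formal derivations of a Hilbert space, a Schr\"odinger equation, a path integral and commutation relations. Interactions were left open. Later papers describe them as modulations of the period and develop the analogy with canonical quantization \cite{Dolce2,Dolce3}. They do not construct a classical system which reproduces the matrix elements of a given interacting quantum field.

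Related programs meet the same difficulty. 't~Hooft associates one clock to each mode of a free field in a box \cite{tHooft1,tHooft2}. The box selects a frame, and interactions are obtained only approximately, by means of fast auxiliary variables \cite{tHooft3}. Segal's complex wave representation \cite{Segal} is exact and covariant, but it concerns free fields and its configurations are not periodic. Wetterich \cite{Wetterich} derives the free quantum field from the classical Liouville equation, whereas a classical interaction leads to a different theory, with a mirror field and energies of both signs. For the Husimi function of interacting bosons, Friederich and Tyagi \cite{FT} find that a description by trajectories, even stochastic ones, is not established for general states.

We prove that the correspondence between compact time and quantum fields can be made exact for all scalar Wightman fields with a mass gap, Theorem~\ref{main}. These include the weakly coupled $P(\phi)_2$ and $\phi^4_3$ models \cite{GJS,FO}. To our knowledge this is the first exact and Poincar\'e covariant representation of interacting fields by periodic classical dynamics.

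There are three obstacles. First, the vacuum must be a Lorentz invariant probability distribution, although each configuration has a period which is a timelike vector. This is possible because the integral Lorentz transformations have finite covolume, sec.(\ref{vacuum}). Second, an interacting field couples arbitrary energies, whereas a periodic wave contains only multiples of one frequency. We show that harmonic packets, with all possible fundamental frequencies, are nevertheless enough to represent every operator, sec.(\ref{packets}) and sec.(\ref{symbols}). Third, the classical field must be assembled from infinitely many frames. The mass gap confines this sum to a compact set, sec.(\ref{frames}).

Several tools are borrowed. Wave functions on a classical system go back to Koopman \cite{Koopman}, and the representation of an operator by a compressed function to Berezin \cite{Berezin}. Such functions have been studied for informationally complete measurements \cite{Stulpe,DPS}, where convergence is the known difficulty in infinite dimensions. Quadratic forms of classical random fields are used by Khrennikov \cite{Khrennikov}. Integral Lorentz transformations were introduced in physics by Schild \cite{Schild}, and the averaging over lattices follows Siegel \cite{Siegel}.

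\section{Dynamical compactification of time}

We set $\hbar=c=1$. The Minkowski product on $\RR^d$, $d\ge2$, is $p\cdot x$, the Euclidean norm is $|p|$, and $e_0=(1,\mathbf 0)$. The connected Lorentz group is $L$, with Haar measure $d\Lambda$. The Poincar\'e group $G$ acts by $gx=\Lambda x+a$ for $g=(a,\Lambda)$. We write $\hat f(p)=\int f(x)e^{ip\cdot x}dx$.

Let $\phi$ be a hermitian scalar Wightman field \cite{SW} on a separable Hilbert space $\HH$, with vacuum $\Omega$ and
\[
U(g)\phi(x)U(g)^{-1}=\phi(gx),\qquad U(a)=e^{iP\cdot a}.
\]
The mass gap means that on $\HH'=\Omega^\perp$ the spectrum of $P$ lies in
\[
V_m=\{p:\ p\cdot p\ge m^2,\ p^0>0\},\qquad m>0 .
\]
We decompose vectors as $\psi=c_\psi\Omega+\psi'$ with $\psi'\in\HH'$. The Wightman domain $D$ is spanned by $\Omega$ and the vectors
\[
\Psi(F)=\int F(x_1,\dots,x_n)\,\phi(x_1)\cdots\phi(x_n)\Omega\;dx_1\cdots dx_n ,
\]
which depend continuously on $F\in\SSS(\RR^{dn})$. Let $D_c\subset D$ be the dense subspace of vectors with bounded momentum support, and let $\SSS_c$ be the real test functions with $\hat f$ of compact support. For $f\in\SSS_c$ the operator $\phi(f)$ maps $D_c$ to itself. These operators determine all the Wightman functions by continuity.

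\begin{theorem}\label{main}
There are a $\sigma$-finite measure space $(\XX,\mu)$ with a measure preserving action of $G$, a linear isometry $W:\HH\to L^2(\XX,\mu)$, and a real tempered distribution $\Phi(X;x)$ for each configuration $X\in\XX$, with the following properties.
\begin{enumerate}
\item[(i)] \emph{Compact time.} Every $X$ is left fixed by a timelike translation $T(X)$. In particular $\Phi(X;x+T(X))=\Phi(X;x)$.
\item[(ii)] \emph{Covariance.} For all $g\in G$ we have $\Phi(gX;gx)=\Phi(X;x)$ and, almost everywhere, $(WU(g)\psi)(gX)=(W\psi)(X)$.
\item[(iii)] \emph{The field is a classical average.} For $f\in\SSS_c$ and $\psi,\chi\in D_c$,
\begin{equation}\label{average}
\ip{\psi}{\phi(f)\chi}=\int_\XX\Phi(X;f)\,\overline{W\psi(X)}\,W\chi(X)\,d\mu(X).
\end{equation}
\item[(iv)] \emph{So is every observable.} For every symmetric operator $A:D\to\HH$ there is a real function $b_A$ such that $\ip{\psi}{A\chi}=\int b_A\,\overline{W\psi}\,W\chi\,d\mu$ for all $\psi,\chi\in D$.
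\end{enumerate}
All these integrals converge absolutely.
\end{theorem}

For the massive free field, the case considered in \cite{Dolce,tHooft2}, more can be said.

\begin{theorem}\label{free}
For the free scalar field of mass $m>0$ there is a system with properties (i)--(iii) in which every $X$ is fixed by a lattice of translations of rank $d$, and every $\Phi(X;\cdot)$ solves the Klein-Gordon equation. For $f\in\SSS_c$ and $\psi\in D_c$, all moments of $\Phi(X;f)$ with respect to $|W\psi|^2d\mu$ are finite.
\end{theorem}

A constant can be added to both $\phi$ and $\Phi$, so we assume $\ip{\Omega}{\phi(x)\Omega}=0$.

\subsection{Elementary waves}

By the Wigner-Mackey classification \cite{Wigner,Mackey}, $\HH'$ is a direct integral of representations of mass $M\ge m$. Each is induced from a representation of the compact rotation group, and so it can be realized by square integrable functions on $L$. We collect mass, spin components and multiplicities in a label $s$. Thus there are a standard probability space $(S,\lambda)$, a measurable mass $M(s)\ge m$, and an isometry $\psi\mapsto\psi(\Lambda,s)$ of $\HH'$ into $L^2(L\times S)$, such that
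\begin{equation}\label{wigner}
(U(a,\Lambda')\psi)(\Lambda,s)=e^{ip\cdot a}\,\psi(\Lambda'^{-1}\Lambda,s),\qquad p=M(s)\Lambda e_0 .
\end{equation}
We call $\sigma=(\Lambda,s)$ an elementary wave of momentum $p$.

The vectors $u_f=\phi(f)\Omega$ span an invariant subspace. By the K\"all\'en-Lehmann representation \cite{RS}, it is a direct integral of scalar representations with a tempered measure on the masses. We give it a separate part of $S$, so that
\begin{equation}\label{KL}
u_f(\Lambda,s)=e(s)\,\hat f(p).
\end{equation}
Here $e(s)$ is a constant times a power of $1+M(s)$ on that part, chosen to make $\lambda$ finite, and $e(s)=0$ elsewhere.

\subsection{The vacuum and the Compton torus}\label{vacuum}

Let $\Gamma=\ZZ^d$ for $d\ge3$ and $\Gamma=\ZZ\times\sqrt2\,\ZZ$ for $d=2$. Both $\Gamma$ and its dual lattice $\Gamma^*$ contain $e_0$. The discrete group $\Delta=\{\Lambda\in L:\Lambda\Gamma=\Gamma\}$ has finite covolume in $L$. For $d\ge3$ this is the theorem that the integral points of a semisimple algebraic group over $\mathbb Q$ form a lattice in its real points \cite{BHC}. For $d=2$ we have $L\simeq\RR$, and $\Delta$ contains the boost $\left(\begin{smallmatrix}3&2\sqrt2\\2\sqrt2&3\end{smallmatrix}\right)$. We normalize $d\Lambda$ so that $L/\Delta$ has volume one.

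A vacuum configuration $X=(O,\zeta,s,r)$ consists of a coset $O\in L/\Delta$, a phase $\zeta_\Lambda\in U(1)$ for each $\Lambda\in O$, a label $s\in S$ and an amplitude $r\in(0,\sqrt3)$. We take $O$, the phases and $r$ uniform, $s$ with law $\lambda$, and all of them independent. This defines a probability space $\XX_0$, with expectation $\EE$, and $\EE r^2=1$. The element $(a,\Lambda')$ keeps $s$ and $r$, sends $O$ to $\Lambda'O$, and gives to $\Lambda'\Lambda$ the phase $e^{-iM\Lambda'\Lambda e_0\cdot a}\zeta_\Lambda$. This action preserves the measure.

If $O=\Lambda_0\Delta$, all the momenta $p=M\Lambda e_0$ with $\Lambda\in O$ belong to $M\Lambda_0\Gamma$. Hence $X$ is fixed by the lattice $(2\pi/M)\Lambda_0\Gamma^*$. It lives on a compact space-time, and one of its periods is the de Broglie rest period $2\pi/M$ along $\Lambda_0e_0$.

For $\psi\in\HH'$ put $Z_\psi=\sum_{\Lambda\in O}\zeta_\Lambda\psi(\Lambda,s)$, a sum which converges in mean square. Averaging over the phases and unfolding the integral over $L/\Delta$ gives
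\begin{equation}\label{unfold}
\EE\,\overline{Z_\psi}Z_\chi=\ip{\psi}{\chi},\qquad \EE\,Z_\psi Z_\chi=0 .
\end{equation}
We define
\begin{equation}\label{W0}
W_0\psi=c_\psi+\frac{r}{\sqrt2}Z_{\psi'},\qquad
\Phi_0(X;x)=\frac{\sqrt2\,e(s)}{\EE r}\sum_{\Lambda\in O}\big(\zeta_\Lambda e^{ip\cdot x}+\text{c.c.}\big).
\end{equation}
The field $\Phi_0$ is a Fourier series with bounded coefficients, hence a periodic distribution. Both objects satisfy (ii), by eq.(\ref{wigner}), and $\|W_0\psi\|^2=|c_\psi|^2+\frac12\|\psi'\|^2$.

For $f\in\SSS_c$ the function $\Phi_0(X;f)$ is bounded. Indeed $\hat f(p)\ne0$ confines $M$ to a bounded interval and $\Lambda$ to a compact set $K$, and a coset meets $K$ in at most $\#(\Delta\cap K^{-1}K)$ points. By eq.(\ref{KL}), $\Phi_0(X;f)=\sqrt2\,(Z_{u_f}+\overline{Z_{u_f}})/\EE r$. Terms odd under $\zeta\to-\zeta$ average to zero, so eq.(\ref{unfold}) gives, with $u=u_f$ and $b=\Phi_0(\cdot\,;f)$,
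\begin{equation}\label{cross}
\EE\big[b\;\overline{W_0\psi}\,W_0\chi\big]=\overline{c_\psi}\ip{u}{\chi'}+\ip{\psi'}{u}\,c_\chi .
\end{equation}

For (iv) we need eq.(\ref{cross}) with an arbitrary $u\in\HH'$. Let $N_u^2=\sum_{\Lambda\in O}|u(\Lambda,s)|^2$, so that $\EE N_u^2=\|u\|^2$, and put
\[
\epsilon=\frac1{1+N_u},\qquad \kappa=\frac{2\sqrt3}{\epsilon^2}\,\mathbf 1_{r<\epsilon},\qquad b_u=\sqrt2\,\kappa\,(Z_u+\overline{Z_u}).
\]
The averages over $r$ of $\kappa$, $\kappa r$ and $\kappa r^2$ are $2/\epsilon$, $1$ and $2\epsilon/3$. The average over the phases of $|Z_\psi|^4$ is at most $2N_\psi^4$. By the Schwarz inequality,
\[
\EE\,|b_u||W_0\psi|^2\le\text{const}\cdot\EE\big[\,|c_\psi|^2N_u(1+N_u)+N_{\psi'}^2\big]<\infty .
\]
The same computation as before now gives eq.(\ref{cross}) with $b=b_u$.

The appearance of a torus is unavoidable: \emph{in the vacuum, compact time implies compact space.} Consider any system with properties (i) and (ii) on a standard Borel space. Stabilizers depend measurably on the point \cite{AM}, so the linear span of the periods of $X$ is a random subspace of $\RR^d$. Its law under $|W\Omega|^2d\mu$ is Lorentz invariant. A one-parameter group of boosts is diagonalizable with positive eigenvalues, so under it every subspace converges to a fixed subspace. By Poincar\'e recurrence, almost every span is itself fixed. The boosts along the coordinate axes generate $L$, and a Lorentz invariant subspace containing a timelike vector is $\RR^d$. Hence the periods almost surely contain a lattice of rank $d$.

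\subsection{Free bosonic fields}

We now prove Theorem~\ref{free}. Let $d\Omega$ be the invariant measure on the mass shell, normalized so that $\phi(f)=a^\dagger(\hat f)+a(\hat f)$ for real $f$. A Fock vector has components $\psi_n(p_1,\dots,p_n)$. We use $\XX_0$ with $\HH'$ replaced by the one-particle space. It carries the vacuum, half of the squared norm of $\psi_1$, and the matrix elements between these two sectors.

For each $n\ge1$ we add the configurations $(p_1,\dots,p_n,k,z,z')$, with momenta on the mass shell and $z,z'\in U(1)$. The measure is $d\Omega^{n+1}$ times the uniform probability on the phases. Let $\bar p=\sum_ip_i$. Lorentz transformations act on the momenta, and a translation multiplies $z$ by $e^{-i\bar p\cdot a}$ and $z'$ by $e^{-i(\bar p+k)\cdot a}$. Let $w$ be proportional to $\exp(-k\cdot\bar p/m\sqrt{\bar p\cdot\bar p}\,)$, with $\int w\,d\Omega(k)=1$. We set
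\begin{align*}
W\psi&=\tfrac1{\sqrt2}\big(z\sqrt w\,\psi_n(p_1,\dots,p_n)+z'\psi_{n+1}(p_1,\dots,p_n,k)\big),\\
\Phi(x)&=2\sqrt{(n+1)/w}\;\big(\bar zz'e^{ik\cdot x}+\text{c.c.}\big).
\end{align*}
Each $\psi_n$ with $n\ge1$ appears in two sectors with weight $\frac12$, so $W$ is an isometry. Covariance is immediate, and $\Phi$ is a single de Broglie wave. Averaging $\Phi(f)\overline{W\psi}W\chi$ over the phases and integrating leaves
\[
\sqrt{n+1}\int\big(\overline{\psi_{n+1}}\,\hat f(k)\,\chi_n+\overline{\psi_n}\,\overline{\hat f(k)}\,\chi_{n+1}\big)\,d\Omega^{n+1}.
\]
These are the matrix elements of $\phi(f)$ between $n$ and $n+1$ particles, which proves eq.(\ref{average}).

We discard the invariant null set where $k$ is parallel to $\bar p$. Then $k$ and $\bar p$ are part of a basis of $\RR^d$, and $2\pi$ times the dual lattice fixes the configuration. Such a lattice contains timelike vectors. Finally, where $W\psi\ne0$ and $\hat f(k)\ne0$, the quantities $n$, $\bar p$ and $k$ are bounded, so $w$ is bounded below. Thus $\Phi(f)$ is bounded on the support of $W\psi$, and all its moments are finite. \qed

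\section{Periodic mechanics of interacting fields}

The free field changes the momentum of a state by a single on-shell vector, and two waves were enough to record this. For an interacting field we know only that the matrix elements are continuous in the test functions. We will need packets with any number of harmonics.

\subsection{Harmonic packets and Hilbert space}\label{packets}

For fixed $s$ the energy $p^0=M(s)(\Lambda e_0)^0$ has an absolutely continuous distribution under $d\Lambda$. Bounded energies have finite measure under $d\Lambda\,d\lambda$. We can therefore disintegrate
\[
d\Lambda\,d\lambda(s)=\varrho(E)\,dE\;\lambda_E(d\sigma),\qquad E>0,
\]
where $\lambda_E$ is a probability on the waves of energy $E$. Where $\varrho(E)=0$, we let $\lambda_E$ sit on an auxiliary wave of momentum $Ee_0$, on which all wave functions vanish.

A packet $y$ consists of a frequency $\omega>0$, a finite list $\mathbf n=(n_1,\dots,n_N)$ of positive integers, waves $\sigma_i$ with momenta $p_i$, and complex amplitudes $z_i$, subject to
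\begin{equation}\label{tower}
p_i^0=n_i\,\omega .
\end{equation}
On the space $Y$ of packets we put the measure $d\nu=w_{\mathbf n}\,d\omega\prod_i\lambda_{n_i\omega}(d\sigma_i)\,d\gamma(z_i)$. Here $\gamma$ is the standard complex Gaussian, and the weights $w_{\mathbf n}>0$ sum to one over all lists. A translation $\tau_a$ multiplies $z_i$ by $e^{-ip_i\cdot a}$. It preserves $\nu$, and by eq.(\ref{tower}) the packet is fixed by $a=(2\pi/\omega)e_0$.

For $\psi\in\HH'$ define
\begin{equation}\label{V}
(V\psi)(y)=\sum_{i=1}^N t_i\,z_i\,\psi(\sigma_i),\qquad t_i=\sqrt{n_i\,\varrho(n_i\omega)/N}.
\end{equation}
The cross terms in $|V\psi|^2$ average to zero. After the substitution $E=n_i\omega$, each diagonal term contributes $w_{\mathbf n}\|\psi\|^2/N$. Hence $V:\HH'\to L^2(Y)$ is an isometry. Moreover $(VU(a)\psi)(\tau_ay)=(V\psi)(y)$.

The next two lemmas show that the constraint eq.(\ref{tower}) loses no information.

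\begin{lemma}\label{harmonics}
Let $I_1,\dots,I_N\subset(0,\infty)$ have positive Lebesgue measure. There is a list $\mathbf n$ such that $\{\omega:n_i\omega\in I_i\text{ for all }i\}$ has positive measure.
\end{lemma}
\begin{proof}
Let $x_i$ be a density point of $\log I_i$. Choose $\delta>0$ so that, for every $i$, the complement of $\log I_i$ in $[x_i-2\delta,x_i+2\delta]$ has measure less than $\delta/N$. Since $\log(n+1)-\log n\to0$, for small $\omega_0$ there are integers $n_i$ with $|\log(n_i\omega_0)-x_i|<\delta$. The values $t\in[-\delta,\delta]$ for which some $n_i\omega_0e^t$ is outside $I_i$ then have measure less than $\delta$.
\end{proof}

\begin{lemma}\label{support}
Let $\Theta:\KK\to\HH'$ be a Hilbert-Schmidt operator on a separable Hilbert space, and let $\KK_0=(\ker\Theta)^\perp$. Then $(V\Theta F)(y)=\ip{\eta(y)}{F}$ for a square integrable function $\eta:Y\to\KK_0$ which visits every ball of $\KK_0$ on a set of positive measure.
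\end{lemma}
\begin{proof}
A Hilbert-Schmidt operator has a square integrable kernel, so $(\Theta F)(\sigma)=\ip{\xi(\sigma)}{F}$ with $\xi(\sigma)\in\KK_0$. Thus $\eta=\sum_it_i\bar z_i\,\xi(\sigma_i)$, and $\int\|\eta\|^2d\nu=\|\Theta\|_{HS}^2$.

A vector orthogonal to the essential range of $\xi$ lies in $\ker\Theta$. It therefore suffices to approximate a finite sum $\sum_i\alpha_i\xi_i$ with each $\xi_i$ in that range. For $\delta>0$ the set $\Sigma_i=\{\sigma:\|\xi(\sigma)-\xi_i\|<\delta\}$ has positive measure. Hence so does $I_i=\{E:\varrho(E)>0,\ \lambda_E(\Sigma_i)>0\}$. Take $\mathbf n$ from Lemma~\ref{harmonics}. The packets with $\sigma_i\in\Sigma_i$ and $|t_i\bar z_i-\alpha_i|<\delta$ for all $i$ have positive measure, and on them $\eta=\sum_i\alpha_i\xi_i+O(\delta)$.
\end{proof}

\subsection{Operators as classical averages}\label{symbols}

\begin{lemma}\label{onto}
Let $\eta$ be a square integrable function with values in $\KK_0$ which visits every ball on a set of positive measure. Every trace class operator $\mathcal C$ on $\KK_0$ can be written as
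\[
\mathcal C=\int b\,|\eta\rangle\langle\eta|\,d\nu,\qquad\int|b|\,\|\eta\|^2d\nu<\infty ,
\]
with $b$ real if $\mathcal C$ is hermitian.
\end{lemma}
\begin{proof}
It suffices to treat the hermitian case. The integral is a bounded map from the real space $L^1(\|\eta\|^2d\nu)$ to the hermitian trace class operators. Its adjoint sends a bounded hermitian operator $B$ to the function $\ip{\eta}{B\eta}/\|\eta\|^2$ in $L^\infty$. By the hypothesis on $\eta$, the essential supremum of the modulus of this function is $\|B\|$. A bounded map between Banach spaces whose adjoint is bounded below is onto \cite[Ch.~4]{Rudin}.
\end{proof}

The operators of field theory are not of trace class, but they become so when expressed in terms of test functions. We extend $\Psi$ linearly to the algebraic sum $\mathfrak S=\bigoplus_{n\ge0}\SSS(\RR^{dn})$, so that $D=\Psi(\mathfrak S)$. Operators on $\HH'$ are extended by zero on $\Omega$.

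\begin{lemma}\label{symbol}
Let $K$ be a bounded operator on $\HH'$ and $\Pi$ the projection onto $(\ker K)^\perp\subset\HH'$. Let $A,A^\dagger:D\to\Pi\HH$ satisfy $\ip{\psi}{A\chi}=\ip{A^\dagger\psi}{\chi}$. There are a function $b$ on $Y$ and a norm $\|\cdot\|_\KK$ on $\mathfrak S$, continuous on each summand, such that for $\psi,\chi\in D$ and $F\in\mathfrak S$
\begin{equation}\label{symbolid}
\ip{\psi}{A\chi}=\int b\;\overline{VK\psi}\;VK\chi\,d\nu,\qquad
\int|b|\,|VK\Psi(F)|^2d\nu\le\mathrm{const}\,\|F\|_\KK^2 .
\end{equation}
If $A=A^\dagger$, then $b$ can be taken real.
\end{lemma}
\begin{proof}
By the closed graph theorem $A\Psi$ and $A^\dagger\Psi$ are continuous on each $\SSS(\RR^{dn})$. Enumerate the Hermite functions of $\RR^{dn}$ by increasing degree as $F_{n,k}$, $k\ge1$. Continuity bounds the norms of their images under $\Psi$, $A\Psi$ and $A^\dagger\Psi$ by $C_nk^{l_n}$, for some constants $C_n>0$ and $l_n$. Declare the $F_{n,k}$ orthogonal, with norms $2^nC_nk^{l_n+1}$. This norm is continuous on each summand, because Schwartz functions have rapidly decreasing Hermite coefficients. The three maps extend to Hilbert-Schmidt operators $\Theta_0$, $\Theta_A$, $\Theta_{A^\dagger}$ on the completion $\KK$.

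The operator
\[
\mathcal C=(\Pi\Theta_0)^*\,\Theta_A=\Theta_{A^\dagger}^*\,(\Pi\Theta_0)
\]
is of trace class, and $\ip{F}{\mathcal CF'}_\KK=\ip{\Psi(F)}{A\Psi(F')}$. Its two expressions show that it maps into $\KK_0=(\ker K\Theta_0)^\perp$ and vanishes on $\KK_0^\perp$. Apply Lemma~\ref{support} to $\Theta=K\Theta_0$, and then Lemma~\ref{onto} to $\mathcal C$. The bound in eq.(\ref{symbolid}) follows from $|\ip{\eta}{F}|\le\|\eta\|\|F\|_\KK$.
\end{proof}

\subsection{Lorentz transformations and covariance}\label{frames}

The packets are periodic along $e_0$. To restore covariance we let the frame be part of the configuration. We also attach to each packet two windows in momentum space.

Let $\ell=m/100$. Choose a real smooth partition of unity $\{h_\alpha\}$ on $\RR^d$, with supports inside a locally finite family of open balls $B_\alpha$ of radius $\ell$ and centers $o_\alpha$. On the open forward cone choose a smooth function $\beta\ge0$, homogeneous of degree zero and supported in $|\mathbf p|\le p^0/4$. Let $\beta_*$ be proportional to $\exp(-p^0/\sqrt{p\cdot p})$. We normalize them by
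\begin{equation}\label{beta}
\int_L\beta(\Lambda^{-1}p)\,d\Lambda=\int_L\beta_*(\Lambda^{-1}p)\,d\Lambda=1 .
\end{equation}
These integrals do not depend on $p$, by homogeneity and the invariance of $d\Lambda$.

Let $J$ be the set of pairs $j=(\alpha,\gamma)$ such that $B_\alpha$ meets $V_m$ and $B_\gamma$ meets $V_m\cap\operatorname{supp}\beta$. Neither ball contains the origin, and $B_\gamma$ lies in the open cone. Put $B_j=B_\alpha\cup B_\gamma$. The velocities in $B_j\cap V_m$ are bounded away from that of light, so $\int\mathbf 1_{B_j}(\Lambda^{-1}p)\,d\Lambda$ is bounded uniformly in $p\in V_m$. We can thus choose weights $w_j>0$ such that the Lorentz invariant function
\[
\theta(p)=\sum_{j\in J}w_j\int\mathbf 1_{B_j}(\Lambda^{-1}p)\,d\Lambda
\]
is at most $\frac12$ on $V_m$. On $\HH'$ define
\[
K_j=\sqrt{w_j}\,\mathbf 1_{B_j}(P),\qquad K_*=\sqrt{(1-\theta(P))\,\beta_*(P)} .
\]

The space of excited configurations is $\XX_1=L\times(J\cup\{*\})\times Y$, with the measure $\mu_1$ given by $d\Lambda$, counting measure and $\nu$. The Poincar\'e group acts on it by
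\begin{equation}\label{action}
(a,\Lambda')\,(\Lambda,j,y)=\big(\Lambda'\Lambda,\ j,\ \tau_{(\Lambda'\Lambda)^{-1}a}\,y\big).
\end{equation}
This action preserves $\mu_1$, and $(\Lambda,j,y)$ is fixed by the timelike translation $(2\pi/\omega)\Lambda e_0$. For $\psi\in\HH'$ we write $\psi_\Lambda=U(\Lambda)^{-1}\psi$ and set
\[
(W_1\psi)(\Lambda,j,y)=(VK_j\psi_\Lambda)(y).
\]
Since $V$ is an isometry, eq.(\ref{beta}) gives $\|W_1\psi\|^2=\ip{\psi}{(\theta(P)+1-\theta(P))\psi}=\|\psi\|^2$. Covariance follows from the corresponding property of $V$ and from
\[
(U(a,\Lambda')\psi)_{\Lambda'\Lambda}=U\big((\Lambda'\Lambda)^{-1}a\big)\psi_\Lambda .
\]

For $j\in J$ choose a test function $v_j$ such that $\hat v_j=1$ on $B_\alpha-B_\gamma$ and $\hat v_j$ is supported in the ball of radius $3\ell$ around $o_\alpha-o_\gamma$. We write $f_\Lambda(x)=f(\Lambda x)$, so that $U(\Lambda)^{-1}\phi(f)U(\Lambda)=\phi(f_\Lambda)$. The following lemma is the reason for using windows much smaller than the mass gap.

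\begin{lemma}\label{compact}
Let $\psi\in D_c\cap\HH'$ and $f\in\SSS_c$. The pairs $(\Lambda,j)\in L\times J$ with $K_j\psi_\Lambda\ne0$ and $f_\Lambda*v_j\ne0$ lie in the product of a compact set and a finite set.
\end{lemma}
\begin{proof}
Let the momentum support of $\psi$ and the support of $\hat f$ lie in the ball of radius $R$. For such a pair there are $p,q$ in this ball with $\Lambda^{-1}p\in B_\alpha\cup B_\gamma$ and $|\Lambda^{-1}q-o_\alpha+o_\gamma|\le3\ell$. Put $k=p$ if $\Lambda^{-1}p\in B_\gamma$, and $k=p-q$ otherwise. In both cases $|k|\le2R$, and $k'=\Lambda^{-1}k$ is within $4\ell$ of $o_\gamma$.

Hence $k'$ is within $5\ell=m/20$ of a point $p_*$ with $p_*^0\ge m$ and $|\mathbf p_*|\le p_*^0/4$. It follows that $k'^0\ge0.95\,p_*^0$ and $|\mathbf k'|\le0.3\,p_*^0$. In particular $k\cdot k=k'\cdot k'\ge m^2/4$. The unit vectors $k'/\sqrt{k\cdot k}$ and $k/\sqrt{k\cdot k}$ thus belong to compact parts of the hyperboloid which depend only on $R$ and $m$. Since $\Lambda$ maps one to the other, and the stabilizer of a timelike vector is compact, $\Lambda$ lies in a compact set. Then $\Lambda^{-1}k$ and $\Lambda^{-1}q$ are bounded, and so are $o_\gamma$ and $o_\alpha$.
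\end{proof}

\subsection{The classical field}

For $j=(\alpha,\gamma)\in J$ put $\tilde h_\gamma=h_\gamma\beta$ and
\[
A_j=h_\alpha(P)\,\phi(v_j)\,\tilde h_\gamma(P).
\]
A compactly supported smooth function of $P$ preserves $D$, since it acts on test functions by a convolution. Both $A_j$ and its adjoint on $D$ have range in $\mathbf 1_{B_j}(P)\HH$. Lemma~\ref{symbol}, with $K=K_j$, gives a function $b_j$ on $Y$ which represents $A_j$.

The operator $\phi(f)$ transfers only momenta in the support of $\hat f$, and $\hat v_j^2=1$ on $B_\alpha-B_\gamma$. Therefore, as forms on $D$,
\begin{equation}\label{filter}
\int dx\,(f*v_j)(x)\,U(x)A_jU(x)^{-1}=h_\alpha(P)\,\phi(f*v_j*v_j)\,\tilde h_\gamma(P)=h_\alpha(P)\,\phi(f)\,\tilde h_\gamma(P).
\end{equation}

For $\psi\in D$, the change of variables $y\to\tau_xy$ and the bound in eq.(\ref{symbolid}) give
\begin{equation}\label{growth}
\int|b_j(\tau_{-x}y)|\,|VK_j\psi_\Lambda(y)|^2d\nu=\int|b_j|\,|VK_jU(-x)\psi_\Lambda|^2d\nu\le C(1+|x|)^l ,
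\end{equation}
because Schwartz seminorms grow polynomially under translations. The constants depend on $j$ and $\psi$, and they are uniform for $\Lambda$ in a compact set.

Call $y$ regular for $j$ if $\int|b_j(\tau_{-x}y)|(1+|x|)^{-l'}dx<\infty$ for some $l'$. This condition is translation invariant. By eq.(\ref{growth}), $VK_j\psi_\Lambda$ vanishes at almost every packet which is not regular. On regular packets we define
\begin{equation}\label{Phi1}
\Phi_1(\Lambda,j,y;x)=\operatorname{Re}\int dx'\,v_j(x')\,b_j\big(\tau_{-x'-\Lambda^{-1}x}\,y\big).
\end{equation}
On the other packets, and for $j=*$, we put $\Phi_1=0$. For every configuration $\Phi_1$ is a smooth function of $x$ with polynomial growth. By eq.(\ref{action}) it satisfies $\Phi_1(gX;gx)=\Phi_1(X;x)$.

Smearing eq.(\ref{Phi1}) with $f\in\SSS_c$ gives the real part of
\[
\Phi_1^{\mathbb C}(f)=\int dx\,(f_\Lambda*v_j)(x)\,b_j(\tau_{-x}y).
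\]
Let $\psi,\chi\in D_c\cap\HH'$. By Lemma~\ref{compact}, only finitely many $j$ and a compact set of $\Lambda$ contribute to the average of this function. On that set $f_\Lambda*v_j$ is bounded in $\SSS$. By eq.(\ref{growth}) and the Schwarz inequality, the integral over $\Lambda,j,x,y$ converges absolutely. We may therefore integrate over $y$ first, and use in turn eq.(\ref{symbolid}), eq.(\ref{filter}), the partition of unity and eq.(\ref{beta}):
\begin{align}
\int\Phi_1^{\mathbb C}(f)\,\overline{W_1\psi}\,W_1\chi\,d\mu_1
&=\int d\Lambda\sum_{j\in J}\int dx\,(f_\Lambda*v_j)(x)\ip{\psi_\Lambda}{U(x)A_jU(x)^{-1}\chi_\Lambda}\nonumber\\
&=\int d\Lambda\sum_{j\in J}\ip{\psi_\Lambda}{h_\alpha(P)\phi(f_\Lambda)\tilde h_\gamma(P)\chi_\Lambda}\nonumber\\
&=\int d\Lambda\,\ip{\phi(f)\psi}{\beta(\Lambda^{-1}P)\chi}\;=\;\ip{\psi}{\phi(f)\chi}.\label{excited}
\end{align}
The result is a hermitian form. Hence the complex conjugate of $\Phi_1^{\mathbb C}(f)$ has the same averages, and so does its real part $\Phi_1(f)$.

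\begin{proof}[Proof of Theorem~\ref{main}]
Let $\XX$ be the disjoint union of $\XX_0$ and $\XX_1$, and put
\[
(W\psi,\ \Phi)=(W_0\psi,\ \Phi_0)\ \text{ on }\XX_0,\qquad
(W\psi,\ \Phi)=\big(2^{-1/2}\,W_1\psi',\ 2\Phi_1\big)\ \text{ on }\XX_1 .
\]
Then $\|W\psi\|^2=|c_\psi|^2+\frac12\|\psi'\|^2+\frac12\|\psi'\|^2$, so $W$ is an isometry. Properties (i) and (ii) have been checked on both parts. The sum of eq.(\ref{cross}) and eq.(\ref{excited}), the latter applied to $\psi'$ and $\chi'$, is (iii).

For (iv) we subtract a constant from $A$ so that $u=A\Omega$ lies in $\HH'$. On $\XX_0$ we take $b_A=b_u$, which gives the matrix elements between $\Omega$ and $\HH'$. It remains to represent $\Pi A\Pi$, where $\Pi$ projects onto $\HH'$. We repeat the proof of Lemma~\ref{symbol} with $VK$ replaced by the component $j=*$ of $W_1$, which maps into $L^2(L\times Y)$. The operator $K_*U(\Lambda)^{-1}$ is injective on $\HH'$. By Lemma~\ref{support}, for almost every $\Lambda$ the kernel $\eta(\Lambda,\cdot)$ visits every ball of the same space $\KK_0=(\ker\Pi\Theta_0)^\perp$. Thus Lemma~\ref{onto} applies on $L\times Y$ and gives a real function $b$. We take $b_A=2b$ on this component and $b_A=0$ on the rest of $\XX_1$.
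\end{proof}

\section{Quantum mechanical interpretation}

\subsection{Schr\"odinger equation and commutation relations}

Let $\psi_t=e^{-iHt}\psi$, and let $X+te_0$ denote the translate of $X$. Property (ii) says that
\[
(W\psi_t)(X)=(W\psi)(X+te_0).
\]
The Schr\"odinger equation of the interacting theory is thus the transport of a wave function along classical trajectories. The Born density $|W\psi_t|^2$ obeys the Liouville equation of the same flow.

Along its own period, a configuration with frequency $\omega$ carries only the oscillations $e^{-in\omega t}$ with $n\ge0$, by eq.(\ref{W0}) and eq.(\ref{V}). The tower $E_n=n\hbar\omega$ of \cite{Dolce} therefore holds on every such orbit, also in the presence of interactions. The continuous spectrum of $H$ comes from the distribution of the periods in the ensemble.

By eq.(\ref{average}), $\phi(f)$ is the compression to $W\HH$ of the multiplication by $\Phi(f)$. Since $\phi(f)$ preserves $D_c$, these compressions can be multiplied, and their products give all the Wightman functions. Their commutators are those of the quantum field, and for the free field they are the canonical ones. This avoids a gap in the derivation of $[x,p]=i\hbar$ in \cite{Dolce}, where the function $x$ is not periodic and the integration by parts leaves a boundary term.

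\subsection{Uncertainty relation}

The classical field has the quantum mean values, but it fluctuates more. Let $\psi\in D_c$ be normalized, let $f,f'\in\SSS_c$, and suppose that $\Phi(f)$ and $\Phi(f')$ have finite variance in this state, as in Theorem~\ref{free}. By eq.(\ref{average}) the function $\varepsilon_f=\Phi(f)W\psi-W\phi(f)\psi$ is orthogonal to $W\HH$. Hence
\begin{equation}\label{noise}
\int\Phi(f)\Phi(f')\,|W\psi|^2d\mu=\ip{\psi}{\phi(f)\phi(f')\psi}+\ip{\varepsilon_f}{\varepsilon_{f'}} .
\end{equation}
Put $c=|\ip{\psi}{[\phi(f),\phi(f')]\psi}|$. The left side of eq.(\ref{noise}) is real, so $\|\varepsilon_f\|\|\varepsilon_{f'}\|\ge c/2$. The classical variance of $\Phi(f)$ is the quantum variance plus $\|\varepsilon_f\|^2$. Together with Robertson's inequality and the Schwarz inequality, this gives
\[
\operatorname{Var}\Phi(f)\,\operatorname{Var}\Phi(f')\ge c^2 .
\]
This is the known relation of Arthurs and Goodman \cite{AG} for joint measurements. Here it applies to the periodic classical field.

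\subsection{Determinism}

The system is deterministic in the sense that one configuration fixes the classical field at all space-time points. It does not assign outcomes to individual quantum measurements. The function which represents a projection need not take values in $[0,1]$, and the function which represents a product is in general not the product of the functions, as eq.(\ref{noise}) shows. There is therefore no conflict with Bell's theorem, and we do not claim a way around it.

The amplitudes in a configuration rotate rigidly. The interaction is contained in the embedding $W$ and in the way the field is read from the amplitudes, eq.(\ref{Phi1}). In particular we do not claim that $\Phi$ obeys a local classical field equation in the interacting case.

\addcontentsline{toc}{section}{Conclusions}
\section*{Conclusions}

Every scalar Wightman theory with a mass gap is exactly a statistical theory of deterministic configurations with compact time. The description is Poincar\'e covariant, it respects superpositions, and it gives every observable as an absolutely convergent classical average. In the vacuum the periodicity in time forces periodicity in space, and the integral Lorentz transformations reconcile this with Lorentz invariance. Since the construction works for every such theory, compact time by itself places no restriction on the interaction.

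Some questions remain open. For interacting fields we have not proved that the classical field has finite variance, or that the excited configurations can be made periodic in space. Theorem~\ref{free} gives both properties for the free field. Massless fields are not covered, because the construction uses the rest frame of each wave and, in Lemma~\ref{compact}, a lower bound on the masses.

\end{document}
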